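\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Adv}{Adv}
\DeclareMathOperator{\Corr}{Corr}
\DeclareMathOperator{\dist}{dist}

\title{Sharp Detection and Recovery Thresholds for Planted Dense Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the planted dense cycle model, $n$ vertices have hidden positions on a circle of length one. Pairs within distance $\tau/2$ are joined with probability $p$, and other pairs with probability $q$. Mao, Wein and Zhang located the low-degree thresholds for detection and recovery up to factors $n^{\delta}$, for degrees $o((\log n/\log\log n)^2)$. We remove these factors. With $\lambda^2=(p-q)^2/(q(1-q))$, the recovery threshold is exactly $n\tau^2\lambda^2=1$: below it low-degree polynomials are asymptotically no better than a constant, and above it almost exact recovery is possible in polynomial time. Low-degree detection is possible exactly when $n^3\tau^4\lambda^6\to\infty$. Both lower bounds hold up to degree $c\lambda^{-2}\log^2(n\tau^2\lambda^2)$, which can be polynomial in $n$. We prove that this degree is optimal up to a constant in a range of parameters that includes dense graphs. The recovery lower bound holds for every regular latent geometry, and it is sharp on spheres of slowly growing dimension.
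\end{abstract}

\tableofcontents

\section{Introduction}

Many networks mix edges that follow a hidden geometry with edges that ignore it. The best-known example is the small-world model of Watts and Strogatz \cite{WS98}, in which the geometry is a circle. Given such a network, one may ask whether the geometry can be detected, and whether it can be reconstructed, by an efficient algorithm.

Mao, Wein and Zhang \cite{MWZ23} introduced the \emph{planted dense cycle} to study these questions through low-degree polynomials, a standard proxy for efficient algorithms \cite{HS17,Hop18,SW22}. They found that detection is easier than recovery, and in \cite{MWZ24} they showed that both tasks are information-theoretically possible well below their low-degree thresholds. The computational bounds of \cite{MWZ23} are stated up to factors $n^\delta$ and for degrees $o((\log n/\log\log n)^2)$. They remark that the factors can be reduced to $n^{o(1)}$, and that degree $n^{o(1)}$ is reachable when the signal per edge is weak. For the closely related seriation problem, low-degree lower bounds that are tight up to polylogarithmic factors appear in \cite{BCV24,EGV25,CGGV25}.

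Exact constants have since been obtained in other models. Sohn and Wein \cite{SW25} developed a duality method and applied it to planted submatrices, planted dense subgraphs, spiked Wigner matrices and block models. Chin, Mossel, Sohn and Wein \cite{CMSW25} reached the Kesten--Stigum threshold for block models with up to $n^{1/2-\epsilon}$ communities, at degree $n^{c\epsilon}$. Further advances concern hypergraphs and tensors \cite{FS26}, spiked Wigner matrices at degree $o(n)$ \cite{FJSW26}, and bounds conditional on a low-degree conjecture \cite{Li26}. The planted dense cycle, whose neighborhoods overlap and do not form blocks, is not among the models treated there.

In this work we find the exact recovery threshold for planted dense cycles and the exact order of the detection threshold. We also determine, in part of the hard regime, the order of the degree that the two tasks require.

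\paragraph{Notation}
A graph $\alpha$ is a set of pairs from $[n]=\{1,\dots,n\}$. It has $|\alpha|$ edges, and $V(\alpha)$ is the set of their endpoints. We write $X^\alpha=\prod_{e\in\alpha}X_e$, and $\partial_\alpha$ for the mixed partial derivative in the variables indexed by $\alpha$. All statements are for large $n$. The positive constants $c,C$ may change from line to line. They depend only on fixed parameters such as $\epsilon,\delta\in(0,1)$ and on the constants implicit in the hypotheses.

\section{Models and main results}

\subsection{Planted dense cycles}

\begin{definition}[Models $\cP$ and $\cQ$ \cite{MWZ23}]\label{def:model}
Let $z_1,\dots,z_n$ be independent uniform points on a circle of length one. Put $W(x,y)=\one\{\dist(x,y)\le\tau/2\}$ and $X_{ij}=W(z_i,z_j)$. Under $\cP$, the entries $A_e$ of the adjacency matrix are independent given $z$, and $A_e$ is Bernoulli with mean $q+(p-q)X_e$. Under $\cQ$, they are independent Bernoulli variables with mean $r=\tau p+(1-\tau)q$.
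\end{definition}

\emph{Detection} means testing $\cP$ against $\cQ$. \emph{Recovery} means estimating $\chi=X_{12}$ from $A\sim\cP$. Unmarked expectations refer to $\cP$. Set
\[
\Delta=p-q,\qquad \lambda=\frac{\Delta}{\sqrt{q(1-q)}},\qquad \mu=\frac{\Delta}{\sqrt{r(1-r)}},\qquad s=n\tau^2\lambda^2,\qquad \nu=n\tau\Delta .
\]
We assume throughout that
\begin{equation}\label{eq:standing}
0<q<p\le1,\qquad 1-q=\Omega(1),\qquad \lambda=O(1),\qquad 0<\tau=o(1).
\end{equation}
Since $r(1-r)\ge(1-\tau)q(1-q)$, we also have $\mu=O(1)$. The variables $Y_e=(A_e-q)/\Delta$ satisfy
\begin{equation}\label{eq:Y}
\E[Y_e\mid z]=X_e,\qquad \E[Y_e^2\mid z]=\lambda^{-2}+(1-2q)X_e/\Delta\le\lambda^{-2}+X_e/\Delta .
\end{equation}

Some of our arguments apply to other geometries. A \emph{regular kernel} is a symmetric measurable $\{0,1\}$-valued function $W$ on the square of a probability space, with $\int W(x,y)\,dy=\tau$ for every $x$. Definition~\ref{def:model} makes sense for any such kernel. Integrating out leaves shows that the $X_e$ along a forest are independent with mean $\tau$. Hence
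\begin{equation}\label{eq:rank}
\E[X^\alpha]\le\tau^{\#\text{vertices}-\#\text{components}} .
\end{equation}
The $\ell$-fold composition $W_\ell$, given by $W_1=W$ and $W_{\ell+1}(x,y)=\int W_\ell(x,u)W(u,y)\,du$, satisfies
\begin{equation}\label{eq:Wl}
0\le W_\ell\le\tau^{\ell-1},\qquad \int W_\ell(x,y)\,dy=\tau^\ell .
\end{equation}

\subsection{Overview of results}

The first two criteria below are those of \cite{MWZ23}, and the third is the entrywise form of the one in \cite{MWZ24}.

\begin{definition}
A statistic $f=f(A)$
\begin{itemize}
\item \emph{strongly separates} $\cP$ and $\cQ$ if $\max\{\Var_\cP f,\Var_\cQ f\}=o\big((\E_\cP f-\E_\cQ f)^2\big)$;
\item \emph{weakly recovers} $\chi$ if $\E[f\chi]/\sqrt{\E[f^2]}=\omega(\tau)$;
\item \emph{strongly recovers} $\chi$ if $\E[(f-\chi)^2]=o(\tau)$.
\end{itemize}
\end{definition}

Let $\Corr_{\le D}$ be the supremum of $\E[f\chi]/\sqrt{\E[f^2]}$ over polynomials of degree at most $D$. The least mean squared error of such a polynomial is $\tau-\Corr_{\le D}^2$, and constants give $\Corr_{\le0}=\tau$.

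\begin{theorem}[Sharp detection-recovery gap]\label{thm:main}
Suppose that $q<p=O(q)$, $1-q=\Omega(1)$ and $\tau=o(\log^{-4}n)$. Fix $\epsilon,\delta\in(0,1)$. There is a constant $c>0$ such that the following hold with
\[
D^*=c\,\lambda^{-2}\log^2(1/s).
\]
\begin{itemize}
\item \textbf{(Detection)} If $n^3\tau^4\lambda^6=O(1)$, then no polynomial of degree at most $D^*$ strongly separates $\cP$ and $\cQ$. If $n^3\tau^4\lambda^6\to\infty$, then a cubic polynomial does.
\item \textbf{(Recovery)} If $s\le1-\epsilon$, then no polynomial of degree at most $D^*$ weakly recovers $\chi$. If $s\ge1+\epsilon$, then a polynomial of degree $O(\log n/\log s)$ weakly recovers $\chi$, and a polynomial-time algorithm strongly recovers $\chi$. If $s\ge1+\epsilon$ and $\tau\le n^{-\delta}$, then a polynomial of degree $o(\log^2n)$ strongly recovers $\chi$.
\item \textbf{(Degree)} If $\tau\le n^{-\delta}$, $s\le n^{-\delta}$ and $n\tau\lambda^4\ge n^\delta$, then polynomials of degree $O(D^*)$ achieve strong separation and weak recovery.
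\end{itemize}
\end{theorem}

\begin{proof}
The hypotheses give $\lambda^2=O(\Delta)$, so \eqref{eq:standing} holds and $\nu=\Omega(s/\tau)$. They also give $\mu=(1+o(1))\lambda$. Now apply Theorems~\ref{thm:dl}, \ref{thm:du}, \ref{thm:rl}, \ref{thm:ru} and~\ref{thm:deg}.
\end{proof}

The main theorem of \cite{MWZ23} assumes $Cq\le p\le C'q$ with $C>1$, and $\tau\le\log^{-8}n$. These conditions imply ours, and they give $\lambda^2=\Theta(p)$. The two results compare as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l}
 & \cite{MWZ23} & Theorem~\ref{thm:main}\\ \hline
Detection is hard & $n^3\tau^4p^3\le n^{-\delta}$ & $n^3\tau^4\lambda^6=O(1)$\\
Recovery is hard & $n\tau^2p\le n^{-\delta}$ & $n\tau^2\lambda^2\le1-\epsilon$\\
Recovery is easy & $n\tau^2p\ge n^{\delta}$ & $n\tau^2\lambda^2\ge1+\epsilon$\\
Degree excluded in their hard regimes & $o((\log n/\log\log n)^2)$ & $c\,p^{-1}\log^2n$
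\end{tabular}
\end{center}

For an illustration, let $\lambda^2=\Theta(n^{-a})$ and $\tau=\Theta(n^{-b})$ with $a,b\in(0,1)$. The bounds of \cite{MWZ23} say nothing about recovery on the line $a+2b=1$. On this line we obtain an all-or-nothing transition. For every degree between $\log^2n$ and $c\,n^a$, the least mean squared error drops from $(1-o(1))\tau$ to $o(\tau)$ as $s$ passes from $1-\epsilon$ to $1+\epsilon$.

When $p$ and $q$ are constants, $D^*$ is bounded for $s$ near $1$, and we do not claim a sharp transition. In this case the theorem shows that the least degree needed for weak recovery is $\Theta(\log^2n)$ for $1/2<b<1$. The same holds for strong separation when $3/4\le b<1$.

\paragraph{Technical contributions}
The main new tool is an exact expansion of $\E[f\chi]$, obtained by resampling latent positions one at a time along a breadth-first search (Proposition~\ref{prop:expand}). It supplies a dual certificate in the sense of Sohn and Wein \cite{SW25}. The certificate is explicit, and it avoids the factors $|\alpha|^{|\alpha|}$ that arise from the recursions in \cite{SW22,MWZ23}. The construction is in the spirit of disagreement percolation \cite{BM94} and of tree-graph identities \cite{Pen67}. Other certificates in the same framework appear in \cite{CMSW25,FS26}, and a ``history certificate'' is used in \cite{FJSW26} for spiked Wigner matrices with a fixed prior.

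Our recovery upper bound builds on the self-avoiding walks of \cite{HS17,MWZ23}. Near the threshold the walks must have logarithmic length, which blurs the boundary of the cycle. We restore the boundary by combining counts of several disjoint walks.

\paragraph{Open problems}
We prove optimality of $D^*$ only under the conditions in the third part of Theorem~\ref{thm:main}. For smaller $n\tau\lambda^4$ we give an algorithm with the corresponding running time (Proposition~\ref{prop:lp}), but no polynomial. We also leave open the exact threshold at bounded average degree, and the case $\lambda\to\infty$. In the latter case, results for block models \cite{CMSW25,CGV25} suggest a different threshold.

\section{The detection problem}

\subsection{Lower bound}

Let $\Adv_{\le D}$ be the supremum of $\E_\cP[f]/\sqrt{\E_\cQ[f^2]}$ over polynomials of degree at most $D$. Every such $f$ satisfies $|\E_\cP f-\E_\cQ f|\le\Adv_{\le D}\sqrt{\Var_\cQ f}$. A bounded advantage therefore excludes strong separation.

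\begin{theorem}[Detection lower bound]\label{thm:dl}
There is a constant $c>0$ such that, if $n^3\tau^4\mu^6=O(1)$ and $D\le c\mu^{-2}\log^2(n\tau^2\mu^2)$, then
\[
\Adv_{\le D}^2\le\exp\Big(\big(\tfrac{3}{32}+o(1)\big)\,n^3\tau^4\mu^6\Big).
\]
\end{theorem}

The proof is in Section~\ref{sec:dl}. The leading term of the exponent comes from triangles, and all other connected graphs together contribute a lower-order term.

\subsection{Upper bound}

Let $\bar A_e=(A_e-r)/\sqrt{r(1-r)}$, and let $S_3$ be the sum of $\bar A^\alpha$ over all triangles $\alpha$. This is the signed triangle count of \cite{BDER16}. The next theorem is proved in \cite{MWZ23} when $p/q$ is bounded away from $1$. Section~\ref{sec:du} gives a short proof that allows $p/q\to1$.

\begin{theorem}[Detection upper bound]\label{thm:du}
If $p=O(q)$ and $n^3\tau^4\mu^6\to\infty$, then $S_3$ strongly separates $\cP$ and $\cQ$.
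\end{theorem}

\section{The recovery problem}

\subsection{Lower bound}

\begin{theorem}[Recovery lower bound]\label{thm:rl}
There are constants $c,C>0$ such that, for every regular kernel, if $s\le1-\epsilon$ and $D\le c\lambda^{-2}\log^2(1/s)$, then
\[
\Corr_{\le D}^2\le\tau^2(1+C\lambda^2).
\]
\end{theorem}

The best affine function of $A_{12}$ has squared correlation $\tau^2(1+(1-\tau)^2\mu^2)$. Thus, for $p=O(q)$, the improvement over a constant estimator is within a constant factor of what this single entry gives.

The kernel $W(x,y)=\one\{x=y\}$ on $1/\tau$ points gives the block model. With $n^{1/2-\eta}$ communities, $0<\eta<1/2$, and $q<p=O(q)$, the theorem excludes degree $\Omega(n^{2\eta})$ below the Kesten--Stigum threshold. The degree in \cite{CMSW25} is $n^{c\eta}$ for an unspecified $c>0$. On the other hand, their threshold remains sharp at bounded average degree, where ours does not.

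We sketch the proof, which is in Section~\ref{sec:rl}. Write an estimator as $F(Y)$ with $F$ multilinear. Its second moment is a weighted sum of the squares of the derivatives $\partial_\beta F(X)$. We therefore look for small weights $w_\beta(z)$ such that
\begin{equation}\label{eq:dual}
\E[\chi F(X)]=\sum_\beta\E[w_\beta(z)\,\partial_\beta F(X)] .
\end{equation}
Replace $z_1$ and $z_2$ by fresh copies, and Taylor-expand $F$ back to the original positions. This averages $\chi$ down to $\tau$, at the price of derivatives along edges at vertices $1$ and $2$. Repeat the step at each new endpoint. Every vertex is resampled at most once, and every resampled vertex other than the first contributes a factor of order $\tau$.

\subsection{Upper bound}

For $j,\ell\ge2$, let $\Theta_j$ consist of $j$ paths from vertex $1$ to vertex $2$, each with $\ell$ edges and with disjoint interiors. Let $\phi$ be a uniformly random injection of its interior vertices into $[n]\setminus\{1,2\}$. Define
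\[
T_j=\tau^{-j(\ell-1)}\,\E_\phi\big[Y^{\phi(\Theta_j)}\big],\qquad G=\tau^{1-\ell}\,W_\ell(z_1,z_2).
\]
Then $T_j$ is a polynomial of degree $j\ell$, and $\E[T_j\mid z_1,z_2]=G^j$. By \eqref{eq:Wl}, $0\le G\le1$ and $\E G=\tau$. On the circle, $G$ is a nonincreasing function of $\dist(z_1,z_2)$. In Section~\ref{sec:ru} we show that $T_j$ is close to $G^j$ above the threshold, and we deduce the following results.

\begin{theorem}[Recovery upper bound]\label{thm:ru}
Suppose that $s\ge1+\epsilon$.
\begin{enumerate}
\item[(a)] If $\tau=o(\log^{-2}n)$ and $\nu\to\infty$, then $T_2$ weakly recovers $\chi$ for some $\ell=O(\log n/\log\min\{s,\nu\})$.
\item[(b)] If $\tau+1/\nu=o(\log^{-4}n)$, then a randomized polynomial-time algorithm outputs $\hat\chi\in\{0,1\}$ with $\Pr\{\hat\chi\ne\chi\}=o(\tau)$.
\item[(c)] If $\tau+1/\nu=O(n^{-\delta})$, then a polynomial of degree $O(\log^{1.8}n)$ strongly recovers $\chi$.
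\end{enumerate}
\end{theorem}

Applying (b) to all pairs recovers $X$ with $o(n^2\tau)$ expected errors. Since $\nu^2=s\,nq(1-q)$, the conditions on $\nu$ hold as soon as $nq$ grows fast enough. In particular, Theorems~\ref{thm:rl} and~\ref{thm:ru} allow $p/q$ to be polynomially large, subject to $\lambda=O(1)$. The upper bound of \cite{MWZ23} was not tight in that regime.

The next corollary addresses a question of \cite{MWZ23} about higher-dimensional geometry.

\begin{corollary}\label{cor:sphere}
Replace the circle by the sphere $S^d$, and let $W(x,\cdot)$ be the indicator of the cap of measure $\tau$ centered at $x$. Suppose that $d=o(\log n/\log\log n)$, $\tau\le n^{-\delta}$ and $nq\to\infty$. If $s\le1-\epsilon$, then no polynomial of degree at most $c\lambda^{-2}\log^2(1/s)$ weakly recovers $\chi$. If $s\ge1+\epsilon$, then one of degree $O(\log n)$ does.
\end{corollary}

\section{The hard regime}

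The next two results bound the cost of solving the problems below their thresholds. They are proved in Section~\ref{sec:hard}. Both examine sets of about $\lambda^{-2}\log n$ vertices, as do subexponential-time algorithms for sparse PCA \cite{DKWB24}.

\begin{theorem}[Degree upper bound]\label{thm:deg}
Suppose that $p=O(q)$, $\tau\le n^{-\delta}$ and $n\tau\lambda^4\ge n^\delta$. Then some polynomial of degree $O(\lambda^{-2}\log^2n)$ strongly separates $\cP$ and $\cQ$, and another weakly recovers $\chi$.
\end{theorem}

\begin{proposition}\label{prop:lp}
Suppose that $p=O(q)$ and $n\tau\lambda^2/\log n\to\infty$. For each fixed $\eta>0$, an algorithm with running time $\exp(O(\lambda^{-2}\log^2n))$ outputs $\hat X$ such that $\sum_e|\hat X_e-X_e|\le\eta n^2\tau$ with probability $1-o(1)$.
\end{proposition}

The signal condition in this proposition is the one under which \cite{MWZ24} achieve recovery by exhaustive search.

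\section{Additional proofs}

\subsection{Detection lower bound}\label{sec:dl}

Both lower bounds use the same counting lemma. Let the set of \emph{roots} $R$ be $\varnothing$ or $\{1,2\}$. Let $\cG_R$ be the family of nonempty graphs $\alpha$ in which every vertex of $V(\alpha)\setminus R$ has degree at least $2$, and no component is a cycle disjoint from $R$.

A \emph{branch vertex} is a root or a vertex of degree at least $3$. Cutting $\alpha\in\cG_R$ at its branch vertices splits its edges into \emph{segments}. A segment is a path, possibly closed, whose ends are branch vertices and whose interior vertices are not. If there are $k=k(\alpha)$ segments, of lengths $\ell_1,\dots,\ell_k$, put
\[
v(\alpha)=|V(\alpha)\setminus R|,\qquad \Pi(\alpha)=\prod_{i=1}^k(\ell_i+1)\ge2^k .
\]

\begin{lemma}\label{lem:count}
Let $a,b>0$ satisfy $b=O(1)$ and $t:=nab\le1-\epsilon$. There are constants $c,C>0$ such that, for $D\le c\,b^{-1}\log^2(1/t)$,
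\[
\sum_{\alpha\in\cG_R,\ |\alpha|\le D}a^{v(\alpha)}\,b^{|\alpha|}\,\Pi(\alpha)^7\le Cb .
\]
\end{lemma}

\begin{proof}
Let $B=\sum_{\ell\ge1}(1-\epsilon)^{\ell-1}(\ell+1)^7$ and $L=\log(1/t)\ge\epsilon$. The segments with given ends have total weight at most $\sum_\ell(na)^{\ell-1}b^\ell(\ell+1)^7\le Bb$.

Consider the graphs with $k$ segments and $h$ branch vertices outside $R$. We generate them by choosing the set of these branch vertices and then an ordered list of segments. Each graph arises at least $k!$ times, so their total contribution is at most
\[
\frac{(na)^h}{h!}\cdot\frac{\big((h+2)^2Bb\big)^k}{k!}.
\]
Counting the ends of segments gives $2k\ge3h$. Hence $x=k-h$ satisfies $\max\{1,h/2\}\le x\le D$. Using $k!\ge h!\,x!$, then $(h+2)^h/h!\le e^{h+2}$, and finally $h\le2x$, we bound the last display by
\begin{equation}\label{eq:hx}
e^4\,t^h\,\frac{\big(B_1b\,(h+2)^2\big)^x}{x!},\qquad\text{where } B_1=e^4B^3 .
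\end{equation}
The terms with $h=0$ sum to at most $e^4(e^{4B_1b}-1)\le Cb$.

For $h\ge1$, use $(h+2)^2\le9h^2$, $t^{h/2}h^{2x}\le(4x/(eL))^{2x}$ and $x!\ge(x/e)^x$. Then \eqref{eq:hx} is at most $e^4t^{h/2}(54B_1bx/L^2)^x$. With $c=1/(108B_1)$, the base of this power is at most $1/2$ for $x\le D$. So the term is at most $Cb\,t^{h/2}x2^{-x}$. Summing over $h,x\ge1$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dl}]
Let $s_0=n\tau^2\mu^2$. Then $n^3\tau^4\mu^6=s_0^3/\tau^2$, so $s_0\to0$. Put $m_\alpha=\E\prod_{e\in\alpha}(X_e-\tau)$. The monomials $\bar A^\alpha$ are orthonormal under $\cQ$, and $\E_\cP\bar A^\alpha=\mu^{|\alpha|}m_\alpha$. Since $m_\alpha$ is multiplicative over components,
\[
\Adv_{\le D}^2=\sum_{|\alpha|\le D}\mu^{2|\alpha|}m_\alpha^2\le\exp\bigg(\sum_{\alpha\text{ connected},\ 1\le|\alpha|\le D}\mu^{2|\alpha|}m_\alpha^2\bigg).
\]
If $\alpha$ has a vertex of degree one, then $m_\alpha=0$. A triangle has $m_\alpha=\frac34\tau^2-\tau^3$, so triangles contribute $(\frac3{32}+o(1))s_0^3/\tau^2$ to the exponent.

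Integrating out the interior of a path with $\ell$ edges gives the kernel $W_\ell-\tau^\ell$. By \eqref{eq:Wl}, its absolute value is at most $\tau^{\ell-1}$ and has integral at most $2\tau^\ell$ in either variable. In particular, a cycle on $v$ vertices has $|m_\alpha|\le\tau^{v-1}$. Cycles with $v\ge4$ thus contribute at most $\tau^{-2}\sum_{v\ge4}s_0^v=o(s_0^3/\tau^2)$.

Every remaining graph lies in $\cG_\varnothing$ and has $v(\alpha)\ge4$. If it has $h$ branch vertices, choose $h-1$ segments that join them in a tree. Use the integral bound on these segments and the uniform bound on the others. This gives $|m_\alpha|\le2^{h-1}\tau^{v(\alpha)-1}\le\Pi(\alpha)\tau^{v(\alpha)-1}$. The remaining graphs therefore contribute at most
\[
\tau^{-2}s_0^{7/2}\sum_{\alpha\in\cG_\varnothing,\ |\alpha|\le D}\big(\tau^2s_0^{-7/8}\big)^{v(\alpha)}\mu^{2|\alpha|}\,\Pi(\alpha)^2 .
\]
By Lemma~\ref{lem:count} with $b=\mu^2$ and $t=s_0^{1/8}$, the sum is $O(1)$. This contribution is also $o(s_0^3/\tau^2)$.
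\end{proof}

\subsection{Detection upper bound}\label{sec:du}

\begin{proof}[Proof of Theorem~\ref{thm:du}]
We have $\E_\cQ S_3=0$, $\Var_\cQ S_3=\binom n3$ and $\E_\cP S_3=\Theta(n^3\mu^3\tau^2)$. Under $\cP$, the terms of two triangles with at most one common vertex are uncorrelated, by rotation invariance. Since $p=O(q)$, we have $\E[\bar A_e^2\mid z]=O(1)$. So each term has second moment $O(1)$, and two triangles with exactly one common edge have product moment $O(\mu^4\,\E[(W_2(z_1,z_2)-\tau^2)^2])=O(\mu^4\tau^3)$. It follows that
\[
\frac{\Var_\cP S_3+\Var_\cQ S_3}{(\E_\cP S_3)^2}=O\Big(\frac1{n^3\tau^4\mu^6}+\frac1{n^2\tau\mu^2}\Big).
\]
This tends to zero because $(n^2\tau\mu^2)^3\ge n^3\tau^4\mu^6$.
\end{proof}

\subsection{Recovery lower bound}\label{sec:rl}

Let $W$ be a regular kernel, and let $y=(y_1,\dots,y_n)$ be an independent copy of $z$. The symbol $X$ without an argument always means $X(z)$.

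\begin{lemma}\label{lem:step}
Fix $i\in[n]$, and let $z^i$ be $z$ with $z_i$ replaced by $y_i$. Let $w$ and $g$ be bounded functions of $z$ with $\int g(z)\,dz_i=1$. For every multilinear $F$,
\[
\E[w(z)F(X)]=\sum_{N\subseteq[n]\setminus\{i\}}\E\Big[g(z)\,w(z^i)\prod_{j\in N}\big(W(y_i,z_j)-W(z_i,z_j)\big)\cdot\partial_{\{ij\,:\,j\in N\}}F(X)\Big].
\]
\end{lemma}

\begin{proof}
The vector $z^i$ has the law of $z$ and does not involve $z_i$. So the left side equals $\E[g(z)w(z^i)F(X(z^i))]$. The arrays $X(z^i)$ and $X(z)$ differ only on pairs containing $i$. Now expand $F(X(z^i))$ around $X(z)$ by Taylor's formula.
\end{proof}

An \emph{exploration} $\cE$ builds a list $u_1,u_2,\dots$ of vertices and a set of arrows. Initially the list is $(1,2)$ and there are no arrows. Step $t$ \emph{processes} $u_t$ as follows. It chooses a possibly empty set $N\subseteq[n]\setminus\{u_t\}$ of vertices not yet joined to $u_t$ by an arrow, and draws $u_t\to j$ for each $j\in N$. It then appends the unlisted members of $N$ to the list in increasing order, and $u_t$ is called their \emph{parent}. The exploration is \emph{complete} when every listed vertex has been processed. Let $\beta(\cE)$ be the graph obtained by forgetting the directions of the arrows.

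For $t\ge1$, fix a bounded function $g_t(x_1,\dots,x_t)\ge0$ whose integral over $x_t$ is $1$. The main case is $g_t\equiv1$. If $\cE$ has processed $u_1,\dots,u_m$, put $g_\cE(z)=\prod_{t\le m}g_t(z_{u_1},\dots,z_{u_t})$. To each arrow $i\to j$ attach the factor
\[
d_{ij}=\begin{cases}
W(y_i,y_j)-W(z_i,y_j)&\text{if $j$ has been processed after $i$,}\\
W(y_i,z_j)-W(z_i,z_j)&\text{otherwise.}
\end{cases}
\]
Define
\begin{equation}\label{eq:w}
w_\cE(z)=g_\cE(z)\,\E_y\Big[W(y_1,y_2)\prod_{i\to j}d_{ij}\Big],\qquad
w_\beta=\sum_{\cE\text{ complete},\ \beta(\cE)=\beta}w_\cE .
\end{equation}
While a root $i\in\{1,2\}$ is still unprocessed, $y_i$ is to be read as $z_i$ in the factor $W(y_1,y_2)$.

\begin{proposition}\label{prop:expand}
The weights \eqref{eq:w} satisfy \eqref{eq:dual} for every multilinear $F$.
\end{proposition}

\begin{proof}
The exploration with no steps has weight $\chi$ and empty graph. It suffices to show that, for an incomplete $\cE$,
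\begin{equation}\label{eq:onestep}
\E[w_\cE\,\partial_{\beta(\cE)}F(X)]=\sum_{\cE'}\E[w_{\cE'}\,\partial_{\beta(\cE')}F(X)],
\end{equation}
where $\cE'$ ranges over the extensions of $\cE$ by one step. Indeed, every exploration is complete after at most $n$ steps.

Let $i=u_t$ be the next vertex to be processed. Apply Lemma~\ref{lem:step} to the polynomial $\partial_{\beta(\cE)}F$, with $w=w_\cE$ and $g=g_t(z_{u_1},\dots,z_{u_t})$. A set $N$ that repeats an edge of $\beta(\cE)$ contributes zero, since $F$ is multilinear. In $w_\cE$, the variable $z_i$ occurs only in the factors of arrows pointing to $i$, and in the root factor if $i$ is a root. Replacing it by $y_i$ turns these into the corresponding factors of $\cE'$. The product over $N$ supplies the factors of the new arrows, and $g_\cE\, g=g_{\cE'}$. This proves \eqref{eq:onestep}.
\end{proof}

\begin{lemma}\label{lem:w}
Let $\beta\ne\varnothing$. Then $w_\beta=0$ unless $\beta\in\cG_{\{1,2\}}$. In that case
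\[
|w_\beta(z)|\le\bar g\;\Pi(\beta)^3\,\tau^{v(\beta)+1},
\]
where $\bar g$ is any upper bound on $g_\cE$ over the complete explorations with graph $\beta$.
\end{lemma}

\begin{proof}
Fix a complete exploration $\cE$ with graph $\beta$. If $i$ is the parent of $j$, then $j$ is processed after $i$, and regularity gives
\begin{equation}\label{eq:parent}
\int d_{ij}\,dy_j=0,\qquad \int|d_{ij}|\,dy_j\le2\tau .
\end{equation}
If a non-root $j$ has degree one, then $y_j$ occurs only in this factor, so $w_\cE=0$. Also, every component of $\beta$ contains a root. This proves the first claim.

Now let $\beta\in\cG_{\{1,2\}}$ have $k$ segments. Suppose that an interior vertex $j$ of a segment has parent $i$ and is itself the parent of $j'$. Then $y_j$ occurs only in
\[
d_{ij}\,d_{jj'}=d_{ij}\,W(y_j,y_{j'})-d_{ij}\,W(z_j,y_{j'}).
\]
The second term integrates to zero over $y_j$, by \eqref{eq:parent}. So we may replace $d_{jj'}$ by $W(y_j,y_{j'})$ without changing $w_\cE$. Do this for all such $j$ in the reverse order of the list. This order ensures that $d_{ij}$ is still intact when $j$ is treated.

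Next take absolute values, and bound by $1$ the factor of every arrow that does not go from a parent to its child. Integrate the variables $y_j$ of the non-roots, again in reverse order. Each gives $\tau$ if its parent is an interior vertex, and at most $2\tau$ if its parent is a branch vertex. The second case occurs at most $2k$ times, because the arrow is then an end edge of a segment. Finally, $W(y_1,y_2)$ integrates to $\tau$. Hence $|w_\cE|\le\bar g\,4^k\tau^{v(\beta)+1}$.

A complete exploration is determined by its arrows, and every non-root in $V(\beta)$ has an incoming arrow. A segment with $\ell$ edges has only $\ell+1$ orientations in which every interior vertex has an incoming arrow. So at most $\Pi(\beta)$ complete explorations have graph $\beta$. Since $4^k\le\Pi(\beta)^2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rl}]
Since $A$ is binary, a polynomial $f(A)$ of degree at most $D$ equals $F(Y)$ for a multilinear $F$ of degree at most $D$. Let $\sigma_e^2=\Var(Y_e\mid z)$. It equals $\lambda^{-2}$ if $X_e=0$, and $p(1-p)/\Delta^2$ if $X_e=1$. Expanding $F(Y)$ around $X$ and using conditional independence gives
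\[
\E[f\mid z]=F(X),\qquad \E[f^2\mid z]=\sum_{|\beta|\le D}(\partial_\beta F(X))^2\prod_{e\in\beta}\sigma_e^2 .
\]
By Proposition~\ref{prop:expand} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cs}
\Corr_{\le D}^2\le\sum_{|\beta|\le D}\E\Big[w_\beta^2\prod_{e\in\beta}\sigma_e^{-2}\Big],
\end{equation}
where the integrand is taken to be zero wherever $w_\beta=0$.

\paragraph{Case 1: $p(1-p)\ge q(1-q)/2$.}
Take $g_t\equiv1$, so that $w_\varnothing=\tau$. Here $\sigma_e^{-2}\le\lambda^2(1+X_e)$. Removing one edge from each segment of $\beta\in\cG_{\{1,2\}}$ leaves a forest. Therefore $\E\prod_{e\in\beta}(1+X_e)\le2^{k(\beta)}(1+\tau)^{|\beta|}$. By \eqref{eq:cs} and Lemma~\ref{lem:w},
\begin{equation}\label{eq:final}
\Corr_{\le D}^2\le\tau^2+\tau^2\sum_{\beta\in\cG_{\{1,2\}},\ |\beta|\le D}\tau^{2v(\beta)}\big((1+\tau)\lambda^2\big)^{|\beta|}\,\Pi(\beta)^7 .
\end{equation}
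Apply Lemma~\ref{lem:count} with $a=\tau^2$ and $b=(1+\tau)\lambda^2$. For large $n$ we have $t=(1+\tau)s\le\sqrt s\le1-\epsilon/2$, and in particular $\log(1/t)\ge\frac12\log(1/s)$. So the sum is at most $C\lambda^2$.

\paragraph{Case 2: $p(1-p)<q(1-q)/2$.}
Then $1-p<(1-q)/2$, so $\Delta>(1-q)/2$ and $\lambda=\Omega(1)$. Consequently
\[
\tau D^2=O\big(n^{-1/2}s^{1/2}\log^4(1/s)\big)=o(1).
\]
For $t\le D+2$, let $g_t(x_1,\dots,x_{t-1},\cdot)$ be the uniform density on the set
\[
\{x: W(x,x_m)=0\text{ for all }m<t\},
\]
whose measure is at least $1-t\tau$. For larger $t$, let $g_t\equiv1$.

An exploration with at most $D$ arrows lists at most $D+2$ vertices. So $g_\cE\le\prod_{t\le D+2}(1-t\tau)^{-1}\le2$. If it is complete, then $g_\cE(z)=0$ unless $X_e=0$ for all $e\in\beta(\cE)$. Thus $\sigma_e^{-2}=\lambda^2$ for all $e\in\beta$ wherever $w_\beta\ne0$. It follows that the right side of \eqref{eq:cs} is at most four times that of \eqref{eq:final}. This gives the bound $4\tau^2(1+C\lambda^2)$, which has the required form because $\lambda=\Omega(1)$.
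\end{proof}

\subsection{Recovery upper bound}\label{sec:ru}

In this subsection $s\ge1+\epsilon$ and $\nu\to\infty$. Put
\[
\theta=\frac1s+\frac1\nu,\qquad \rho=1-\frac\epsilon3,\qquad \gamma=\tau+\frac1\nu+\frac{\ell^3}{n\tau}.
\]
For large $n$ we have $\theta\le\rho$. Also $n\tau=\sqrt{ns}/\lambda=\Omega(\sqrt n)$.

\begin{proposition}\label{prop:var}
Let $W$ be a regular kernel. If $j,\ell\ge2$ satisfy $n\theta^{(\ell-1)/2}\le1$ and $8j^2\ell^3\le n\tau$, then
\[
\E\big[(T_j-G^j)^2\big]\le(Cj)^{2j}\,\tau\gamma .
\]
\end{proposition}

\begin{proof}
Let $v=j(\ell-1)$. The left side equals $\E T_j^2-\E G^{2j}$, and $\E T_j^2$ is the average of $\tau^{-2v}\E[Y^{\phi(\Theta_j)}Y^{\psi(\Theta_j)}]$ over independent injections $\phi,\psi$. Pairs with disjoint images contribute at most $\E G^{2j}$.

Group the other pairs by their \emph{pattern}, the partial matching that records which interior vertices of the two copies coincide. A pattern with $t\ge1$ coincidences has probability at most $(n-2-v)^{-t}\le2n^{-t}$. Let $H$ be the union of the two copies, and let $\beta$ be the set of their common edges, with $b=|\beta|$. By \eqref{eq:Y},
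\[
\E\big[Y^{\phi(\Theta_j)}Y^{\psi(\Theta_j)}\big]\le\sum_{\alpha\subseteq\beta}\lambda^{-2|\alpha|}\,\Delta^{|\alpha|-b}\,\E[X^{H\setminus\alpha}].
\]
The graph $H$ has $2v-t+2$ vertices, and it is $2$-edge-connected because $j\ge2$. Deleting the edges of $\alpha$ therefore leaves at most $\max\{1,|\alpha|\}$ components, counting isolated vertices. Apply \eqref{eq:rank}, treating $\alpha=\varnothing$ separately. The contribution of the pattern is at most
\begin{equation}\label{eq:pattern}
2(n\tau)^{b-t}\big(\tau\nu^{-b}+\tau^2\theta^b\big).
\end{equation}

The common interior vertices, with the common edges between them, form disjoint paths, which we call \emph{runs}. A run may be a single vertex. Let $u_i$ be the number of runs joined by common edges to exactly $i$ roots. Then $b-t=u_2-u_0$. A run joined to both roots accounts for $\ell$ common edges. So if $b\ge1$, then $u_2(\ell-1)\le b-1$, and $(n\tau)^{u_2}\le\theta^{-(b-1)/2}$ by the choice of $\ell$. Since $\nu^{-1}\le\theta$, the quantity \eqref{eq:pattern} is then at most
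\[
2\tau(\tau+\nu^{-1})\,\rho^{(b-1)/2}\,(n\tau)^{-u_0}.
\]
If $b=0$, then $u_0\ge1$ and \eqref{eq:pattern} is at most $4\tau(n\tau)^{-u_0}$.

It remains to sum over patterns. At each of the $2j$ path ends of the first copy, either no run is attached, or a run is specified by its number of vertices $m\ge1$ and by a path of the second copy. Such a run accounts for at least $m$ common edges. A run joined to both roots is recorded at root $1$ only. A run joined to no root is specified by its starting vertex in each copy, its length and a direction, so it has at most $2j^2\ell^3$ possibilities. The total is at most
\[
C\tau\Big(1+j\sum_{m\ge1}\rho^{m/2}\Big)^{2j}\bigg(\tau+\frac1\nu+\sum_{u_0\ge1}\Big(\frac{2j^2\ell^3}{n\tau}\Big)^{u_0}\bigg)\le(Cj)^{2j}\,\tau\gamma .\qedhere
\]
\end{proof}

In particular, if $\ell=O(\log n)$ and $n\theta^{(\ell-1)/2}\le1$, then
\begin{equation}\label{eq:T2}
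\E T_2^2\le\E G^4+O(\tau\gamma)=O(\tau).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:ru}]
Let $U=\dist(z_1,z_2)/\tau$. It has constant density $2\tau$ on its range, and $\chi=\one\{U\le1/2\}$. Let $f_\ell$ be the density of a sum of $\ell$ independent uniform variables on $[-\frac12,\frac12]$. We always take $\ell=O(\log n)$, so $\ell\tau\le1$ and $G=f_\ell(U)$, as in \cite{MWZ23}. The function $f_\ell$ is nonincreasing on $[0,\infty)$, positive on $[0,\ell/2)$, and zero beyond $\ell/2$. Fourier inversion gives
\[
f_\ell(u)=\frac1{2\pi}\int_{\mathbb R}\Big(\frac{\sin(\xi/2)}{\xi/2}\Big)^\ell\cos(\xi u)\,d\xi .
\]
The bracket is $\exp(-\xi^2/24+O(\xi^4))$ near zero. Laplace's method, applied to $f_\ell(0)$ and to $f_\ell(0)-f_\ell(u)$, shows that for fixed $u$ and $\ell\to\infty$,
\begin{equation}\label{eq:laplace}
\sqrt\ell\,f_\ell(0)\to\sqrt{6/\pi},\qquad \ell\big(1-f_\ell(u)/f_\ell(0)\big)\to6u^2 .
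\end{equation}

\paragraph{Part (a).}
Take $\ell=1+\lceil2\log n/\log(1/\theta)\rceil$. This has the stated order, because $\theta\le\min\{\rho,\,2/\min\{s,\nu\}\}$ and $\nu\le n$. By \eqref{eq:laplace} and positivity, $f_\ell(1/2)^2\ge c/\ell$ for all $\ell\ge2$. So $\E[T_2\chi]=\E[G^2\chi]\ge c\tau/\ell$. With \eqref{eq:T2}, this gives $\E[T_2\chi]/\sqrt{\E T_2^2}\ge c\sqrt\tau/\ell=\omega(\tau)$.

\paragraph{Part (b).}
In this part and the next, take $\ell=1+\lceil2\log n/\log(1/\rho)\rceil=\Theta(\log n)$. We approximate $T_2$ by color coding \cite{AYZ95,HS17}. Color the vertices independently and uniformly with $v=2(\ell-1)$ colors. In the definition of $T_2$, keep only the injections whose image uses every color, and multiply by $v^v/v!\le e^v$. The result is computable in time $2^vn^{O(1)}=n^{O(1)}$, by dynamic programming around the cycle $\Theta_2$ with the current vertex and the set of used colors as the state.

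Given $A$, this statistic has mean $T_2$. Its second moment is at most $e^{2v}\E T_2^2$, because all moments $\E[Y^\alpha Y^\beta]$ are nonnegative. Let $\tilde T$ be its average over $\lceil ne^{2v}\rceil$ independent colorings. By Proposition~\ref{prop:var} and \eqref{eq:T2},
\[
\E[(\tilde T-G^2)^2]=O(\tau\gamma+\tau/n)=o(\tau\ell^{-4}).
\]
Output $\hat\chi=\one\{\tilde T\ge f_\ell(1/2)^2\}$. Fix $\eta\in(0,1/2)$. If $|U-1/2|>\eta$, then $|G^2-f_\ell(1/2)^2|\ge c_\eta\ell^{-2}$ by \eqref{eq:laplace} and monotonicity. Markov's inequality gives $\Pr\{\hat\chi\ne\chi\}\le4\eta\tau+o(\tau)$. As $\eta$ is arbitrary, (b) follows.

\paragraph{Part (c).}
Write $f_\ell(u)/f_\ell(0)=\cos\varphi(u)$ with $\varphi(u)\in[0,\pi/2]$. The function $\varphi$ is nondecreasing, and $\sqrt\ell\,\varphi(u)\to\sqrt{12}\,u$ by \eqref{eq:laplace}. Let $\varphi_0=\varphi(1/2)$ and $N=\lceil\ell^{0.8}\rceil$. The $N$th Fej\'er mean of the indicator of $[-\varphi_0,\varphi_0]$ is even, so it equals $Q(\cos\varphi)$ for a polynomial $Q$ of degree at most $N$. The Fej\'er kernel is a probability density with mass $O(1/(Nt))$ outside $[-t,t]$. Hence $0\le Q\le1$ on $[-1,1]$, and
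\[
\big|Q(\cos\varphi)-\one\{\varphi\le\varphi_0\}\big|\le\frac{C}{N|\varphi-\varphi_0|}\qquad\text{for }0\le\varphi\le\pi/2 .
\]

Put $P(x)=x^2Q(x)^2=\sum_{j=2}^Ja_jx^j$ with $J=2N+2$, and let $\tilde\chi=P(G/f_\ell(0))\in[0,1]$. Fix $\eta\in(0,1/2)$. On $U\le1/2-\eta$, we have $\tilde\chi\to1$ uniformly. On $1/2+\eta\le U\le\ell/2$, we have $\tilde\chi^2\le C_\eta(\sqrt\ell/N)^4\le C_\eta\ell^{-1.2}$. On $U>\ell/2$, we have $\tilde\chi=0$. So $\E[(\tilde\chi-\chi)^2]\le4\eta\tau+o(\tau)$ for every $\eta$, and this error is therefore $o(\tau)$.

Our estimator is $f=\sum_{j=2}^Ja_jf_\ell(0)^{-j}T_j$, of degree at most $J\ell=O(\log^{1.8}n)$. Since $P$ is bounded by $1$ on $[-1,1]$, expanding it in Chebyshev polynomials gives $\sum_j|a_j|\le C^J$. By Proposition~\ref{prop:var} and the triangle inequality in $L^2$,
\[
\|f-\tilde\chi\|_2\le(CJ\sqrt\ell)^J\sqrt{\tau\gamma}=n^{o(1)}\sqrt{\tau\gamma}.
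\]
This is $o(\sqrt\tau)$ because $\gamma\le n^{-\Omega(1)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sphere}]
The lower bound is a case of Theorem~\ref{thm:rl}. For the upper bound, note that $\nu\to\infty$, and take an odd $\ell=2m-1=O(\log n)$ with $n\theta^{(\ell-1)/2}\le1$. The function $W_m(x,\cdot)$ has integral $\tau^m$. It is supported on a cap whose radius is $m$ times that of the original cap. Since $|\sin mt|\le m|\sin t|$, this cap has measure at most $m^d\tau$. By the Cauchy--Schwarz inequality,
\[
\E[G\chi]=\tau^{1-\ell}\iint W_m(x,y)^2\,dx\,dy\ge\tau m^{-d},\qquad
\E[T_2\chi]=\E[G^2\chi]\ge\frac{(\E[G\chi])^2}{\tau}\ge\tau m^{-2d}.
\]
As $m^d=n^{o(1)}$, \eqref{eq:T2} gives $\E[T_2\chi]/\sqrt{\E T_2^2}\ge\sqrt\tau\,n^{-o(1)}=\omega(\tau)$.
\end{proof}

\subsection{Upper bounds in the hard regime}\label{sec:hard}

Since $p=O(q)$, there is a constant $C_0$ such that $\Var(Y_e\mid z)$, $\Var_\cQ Y_e$ and $1/\Delta$ are all at most $C_0\lambda^{-2}$.

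\begin{proof}[Proof of Theorem~\ref{thm:deg}]
Let $\eta=\delta/8$, let $M$ be a large constant, and set $\kappa=\lambda^2/M^2\le1/2$ and $K=\lceil M^3\lambda^{-2}\log n\rceil$. The hypotheses give $K\le n$ and $\tau\ge1/n$. For $S\subseteq[n]$ with $|S|=k$, define
\[
\Phi_S=\prod_{e\subseteq S}(1-\kappa+\kappa Y_e),\qquad h_S=\E[\Phi_S\mid z]=(1-\kappa)^{\#\{e\subseteq S\,:\,X_e=0\}},\qquad Z_k=\E h_S .
\]
Placing all points of $S$ in one arc of length $\tau/2$ shows that $(\tau/2)^k\le Z_k\le1$.

\paragraph{Choice of $k$.}
Let $k\in\{0,\dots,K\}$ maximize $Z_k(n^\eta/\tau)^k$. Then
\begin{equation}\label{eq:Z}
Z_{k-t}\le(n^\eta/\tau)^tZ_k\qquad\text{for }0\le t\le k .
\end{equation}
Moreover $n^{2k}\ge Z_k(n^\eta/\tau)^k\ge(n^\eta/2)^K$, so $k\ge\eta K/4$. For $M$ large, we therefore have
\begin{equation}\label{eq:M}
\kappa k\ge100\log n,\qquad 2C_0\kappa^2\lambda^{-2}k\le\eta\log n,\qquad e^{-\kappa k(k-1)/4}\le n^{-20k}=o(Z_k^2).
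\end{equation}

\paragraph{Second moments.}
Let $S,S'$ be $k$-sets with $|S\cap S'|=t$. If $t\le1$, rotation invariance gives $\E[\Phi_S\Phi_{S'}]=Z_k^2$. Suppose that $t\ge2$. Each common pair satisfies
\[
\E[(1-\kappa+\kappa Y_e)^2\mid z]\le(1-\kappa+\kappa X_e)^2\,(1+4C_0\kappa^2\lambda^{-2}),
\]
so $\E[\Phi_S\Phi_{S'}]\le n^{\eta t}\,\E[h_Sh_{S'}]$ by \eqref{eq:M}. Deleting $t-1$ common vertices from $S'$ can only increase $h_{S'}$. Hence $\E[h_Sh_{S'}]\le Z_kZ_{k-t+1}$, and \eqref{eq:Z} gives
\begin{equation}\label{eq:overlap}
\E[\Phi_S\Phi_{S'}]\le Z_k^2\,\tau\,(n^{2\eta}/\tau)^t .
\end{equation}
Under $\cQ$, each $Y_e$ has mean $\tau$. So $\E_\cQ(1-\kappa+\kappa Y_e)^2\le(1-\kappa/2)^2+C_0\kappa/M^2\le1-\kappa/2$. By \eqref{eq:M}, $\E_\cQ\Phi_S^2=o(Z_k^2)$.

\paragraph{Truncation.}
We have $\Phi_S=\E_H[Y^H]$, where $H$ contains each pair in $S$ independently with probability $\kappa$. Put $D=\lceil3\kappa k^2\rceil=O(\lambda^{-2}\log^2n)$ and $\Phi_S'=\E_H[Y^H\one\{|H|\le D\}]$. All moments $\E[Y^HY^{H'}]$ are nonnegative under both models, so the second-moment upper bounds remain valid for $\Phi'$. Truncation lowers $\E[\Phi_S]$ and $\E[\Phi_S\chi]$ by at most $\Pr\{|H|>D\}$. By Chernoff's bound, this probability is at most $2^{-D}=o(Z_k)$.

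\paragraph{Detection.}
Let $f$ be the average of $\Phi'_S$ over all $k$-sets, so that $\E_\cP f=(1-o(1))Z_k$. Let $\zeta=k^2n^{2\eta}/(n\tau)$, which is $o(1)$ because $n\tau\lambda^4\ge n^\delta$. Two random $k$-sets share $t$ vertices with probability at most $(k^2/n)^t$. By \eqref{eq:overlap},
\[
\E_\cP f^2\le Z_k^2\Big(1+\tau\sum_{t\ge2}\zeta^t\Big)=(1+o(1))Z_k^2 .
\]
Jensen's inequality gives $\E_\cQ f^2=o(Z_k^2)$. Thus $f$ strongly separates $\cP$ and $\cQ$.

\paragraph{Recovery.}
Now let $f$ be the average of $\Phi'_S$ over the $k$-sets containing $1$ and $2$. Two such sets share $t+2$ vertices with probability at most $(k^2/n)^t$. So \eqref{eq:overlap} gives $\E f^2\le2Z_k^2n^{4\eta}/\tau$.

By symmetry, $\E[h_S(1-\chi)]$ is the expectation of $h_S$ times the fraction of pairs in $S$ with $X_e=0$. Splitting according to whether this fraction exceeds $1/2$ bounds it by $Z_k/2+e^{-\kappa k(k-1)/4}$. Hence $\E[f\chi]\ge Z_k/3$, and
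\[
\frac{(\E[f\chi])^2}{\E f^2}\ge\frac{\tau n^{-\delta/2}}{18}=\omega(\tau^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lp}]
We may assume that $\eta<0.1$. It suffices to obtain error $O(\eta n^2\tau)$ with an absolute constant. Let $k=\lceil C\eta^{-2}\lambda^{-2}\log n\rceil$ with $C$ large. Let $\hat X$ minimize $\sum_e\hat X_e$ subject to $0\le\hat X_e\le1$ and
\[
\Big|\sum_{i\in S,\,j\in T}(\hat X_{ij}-Y_{ij})\Big|\le\eta k^2\qquad\text{for all disjoint $k$-sets $S,T$.}
\]
This linear program can be solved in time $n^{O(k)}$. By Bernstein's inequality, $X$ violates a given constraint with probability at most $2\exp(-c\eta^2\lambda^2k^2)\le n^{-3k}$. So $X$ is feasible with probability $1-o(1)$. In that event $\sum_e\hat X_e\le\sum_eX_e$, which implies
\[
\sum_e|\hat X_e-X_e|\le2\sum_{e\,:\,X_e=1}(1-\hat X_e).
\]

Cut the circle into $\lceil1/(\eta\tau)\rceil$ equal arcs. By Chernoff's bound, with probability $1-o(1)$ each arc contains between $k$ and $2\eta n\tau$ points. Then there are $O(n^2\tau)$ pairs with $X_e=1$. Consider two distinct arcs such that every point of one is within $\tau/2$ of every point of the other. Averaging the constraints for $X$ and $\hat X$ over $k$-subsets of the two arcs shows that $\hat X$ has mean at least $1-2\eta$ between them. The other pairs with $X_e=1$ join each arc to only $O(1)$ arcs, so there are $O(\eta n^2\tau)$ of them. The last display is therefore $O(\eta n^2\tau)$.
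\end{proof}

\end{document}
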